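\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Characterizing compact polyhedra by first-order sentences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a locally connected metrizable compactum $X$ is homeomorphic to a compact polyhedron $P$ if and only if the C*-algebras $C(X)$ and $C(P)$ are elementarily equivalent. Moreover, $P$ is singled out among such compacta by one first-order sentence about an arbitrary lattice base of closed sets. The same holds for every locally triangulable compactum $P$. This extends Bankston's categoricity theorem for graphs to all dimensions and to arbitrary polyhedral singularities.
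\end{abstract}

\maketitle

\section{Main results}

Our aim is to extend the following theorem of Bankston \cite{B12} to polyhedra of every dimension.

\begin{theorem}[Bankston]\label{graphs}
A locally connected metrizable compactum is homeomorphic to a finite graph $G$ if and only if it is co-elementarily equivalent to $G$.
\end{theorem}

Here a {\em compactum} is a compact Hausdorff space. Given compacta $X_i$, $i\in I$, and an ultrafilter $\D$ on $I$, the {\em ultracoproduct} $\sum_\D X_i$ is the fiber over $\D$ of the natural map $\beta(\bigsqcup_i X_i)\to\beta I$. If all $X_i$ equal $X$, it is called an {\em ultracopower} of $X$. Two compacta are {\em co-elementarily equivalent} if they have homeomorphic ultracopowers. This happens exactly when their C*-algebras of continuous functions are elementarily equivalent in continuous logic, see \cite{EGV}. A {\em lattice base} of $X$ is a base for the closed sets which contains $\emptyset$ and $X$ and is closed under finite unions and intersections.

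First-order characterizations of the arc and some other spaces by their full lattices of closed sets go back to \cite{HJRT}. For the weaker relation of co-elementary equivalence, the arc and the circle were treated in \cite{B88}. Local connectedness is indispensable: by \cite{Hart}, every non-degenerate metrizable continuum is co-elementarily equivalent to a metrizable continuum not homeomorphic to it. Theorem~\ref{graphs} is the strongest published positive result of this kind known to us. It leaves open whether polyhedra of higher dimension are determined in the same way.

A space is {\em locally triangulable} if each of its points has a neighborhood homeomorphic to an open subset of a compact polyhedron. Our main result answers the question for all such compacta.

\begin{theorem}\label{main}
For every locally triangulable compactum $P$ there is a sentence $\varphi_P$ in the first-order language of bounded lattices such that for any locally connected metrizable compactum $X$ the following conditions are equivalent:
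\begin{enumerate}
\item $X$ is homeomorphic to $P$;
\item $X$ is co-elementarily equivalent to $P$;
\item $C(X)$ and $C(P)$ are elementarily equivalent;
\item some lattice base of $X$ satisfies $\varphi_P$;
\item every lattice base of $X$ satisfies $\varphi_P$.
\end{enumerate}
\end{theorem}

We shall deduce it from a theorem in which the space $X$ is allowed to vary.

\begin{theorem}\label{ultra}
Let $P$ be a locally triangulable compactum and $X_i$, $i\in I$, be locally connected metrizable compacta. If $\sum_\D X_i$ is homeomorphic to an ultracopower of $P$, then $\{i:X_i\text{ is homeomorphic to }P\}\in\D$.
\end{theorem}

The difficulty is that a sentence mentions only boundedly many sets, whereas a homeomorphism is built from arbitrarily fine covers. Banakh, Koszto{\l}owicz and Turek \cite{BKT} overcame a similar difficulty when they showed that chainability can be tested on covers by four sets. They color a fine graph with boundedly many colors so that vertices at distance $\le2$ get different colors, and then work with the unions of the color classes. We apply their idea to fine cubical grids in $P$. A homeomorphism of ultracoproducts carries the color classes over to $X_i$, where the individual cells reappear as components.

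In this way a grid in $X_i$ can be refined any prescribed finite number of times, but not obviously infinitely often. So we also need to know that finitely many refinements determine a polyhedron. To state this we use a back-and-forth rank of the kind familiar in model theory.

By a {\em relation} between metric spaces $Y,Z$ we mean a compact set $R\subseteq Y\times Z$. Images and preimages under $R$ are denoted by $R(\cdot)$ and $R^{-1}(\cdot)$. The {\em vertical} and {\em horizontal meshes} of $R$ are
$$v(R)=\sup_{y\in Y}\diam R(y),\qquad h(R)=\sup_{z\in Z}\diam R^{-1}(z).$$

\begin{definition}
Let $K\subseteq Y$ and $D\subseteq Z$ be compact. A relation $R$ has {\em rank $\ge0$ on $(K,D)$} if $K\subseteq R^{-1}(Z)$ and $D\subseteq R(Y)$. It has {\em rank $\ge j+1$ on $(K,D)$} if for every $\e>0$ it contains relations $R',R''$ of rank $\ge j$ on $(K,D)$ with $v(R')<\e$ and $h(R'')<\e$.
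\end{definition}

\begin{theorem}\label{rank}
For every $n$ there is a number $N$ with the following property. A compact metric space $X$ is homeomorphic to a locally triangulable compactum $P$ of dimension $\le n$ if and only if the relation $X\times P$ has rank $\ge N$ on $(X,P)$.
\end{theorem}

The heart of the proof is the treatment of singular points. It puts no restriction on the dimensions of the strata or on the fundamental groups of the links. What Theorem~\ref{ultra} uses is the local form of Theorem~\ref{rank}, which is Proposition~\ref{stable} below.

\section{Relations and their sections}

In this section and the next one, spaces are locally compact and metric. Products carry the maximum metric, and $B(z,\eta)$ denotes an open ball.

Rank $\ge j+1$ implies rank $\ge j$. The rank does not depend on the metrics, and does not drop if $R$ is enlarged or $K,D$ are diminished. The rank of $R^{-1}$ on $(D,K)$ equals that of $R$ on $(K,D)$. A relation of rank $\ge j+2$ contains relations of rank $\ge j$ with both meshes arbitrarily small. We shall often use two consequences of compactness:
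\begin{itemize}
\item[(C1)] the set $\{y:R(y)\subseteq U\}$ is open for every open $U$;
\item[(C2)] if $v(R)<\e$, then for all small $\alpha>0$ we have $\diam R(S)<\e$ whenever $\diam S\le\alpha$, and the closed $\alpha$-neighborhood of $R$ is a relation of vertical mesh $<\e$. The same holds for $h$.
\end{itemize}

We say that $R$ has {\em rank $\ge N$ over $D$} if it has rank $\ge N$ on $(K,D)$ for some compact $K$ with $R^{-1}(D)\subseteq\Int K$. An {\em $\eta$-section} of $R$ over an open set $O\subseteq Z$ is an open embedding $s:O\to Y$ such that
\begin{itemize}
\item[(a)] $\emptyset\ne R(s(z))\subseteq B(z,\eta)$ for all $z\in O$;
\item[(b)] if $(y,w)\in R$ and $B(w,\eta)\subseteq O$, then $y\in s(O)$.
\end{itemize}
Its restriction to a smaller open set is again an $\eta$-section.

\begin{definition}
Let $O\subseteq D\subseteq Z$, with $O$ open and $D$ compact. The pair $(D,O)$ is {\em $N$-good} if for every $\eta>0$ there is $\delta>0$ such that, for any $Y$, each relation $R\subseteq Y\times Z$ of rank $\ge N$ over $D$ with $v(R)<\delta$ has an $\eta$-section over $O$. The space $Z$ is {\em $N$-stable at} $z$ if every compact neighborhood $D$ of $z$ contains an open neighborhood $O$ of $z$ such that $(D,O)$ is $N$-good.
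\end{definition}

Stability at $z$ depends only on the topology of $Z$ near $z$. Indeed, let $U\supseteq D$ be open. If $v(R)$ is small, then by (C1) we can shrink $K$ so that $R(K)\subseteq U$, and replace $R$ by $R\cap(K\times U)$. This preserves the rank over $D$, and sections of the new relation over subsets of $D$ are sections of $R$. Independence of the metric follows from uniform continuity on compact sets.

Sections can be glued with the help of the deformation theorem of Siebenmann \cite[Theorem 5.4]{Si}, which we use in the following form (cf.\ \cite[\S4]{Ka}).

\begin{theorem}[Siebenmann]\label{sieb}
Let $Z$ be an open subset of a compact polyhedron, $U\subseteq Z$ be open and $F\subseteq U$ be compact. For every $\xi>0$, each open embedding $U\to Z$ sufficiently close to the inclusion coincides on $F$ with a homeomorphism of $Z$ which is $\xi$-close to the identity.
\end{theorem}

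The next argument is that of Cheeger--Kister \cite{CK} and Perelman (see \cite{Ka}).

\begin{lemma}\label{glue}
Let $O_1,\dots,O_m\subseteq Z$ be relatively compact open sets, each homeomorphic to an open subset of a compact polyhedron. Let $O$ be open with $\bar O\subseteq\bigcup_jO_j$. For every $\eta>0$ there is $\eta'>0$ such that each relation having $\eta'$-sections over all $O_j$ has an $\eta$-section over $O$.
\end{lemma}

\begin{proof}
By induction it suffices to treat $m=2$, using the triangulability of $O_2$ only. Choose open sets $O_j'$ covering $\bar O$ with $\bar O_j'\subseteq O_j$. Choose a compact neighborhood $F$ of $\bar O_1'\cap\bar O_2'$ and an open $U\supseteq F$ with $\bar U\subseteq O_1\cap O_2$. Take $\xi<\eta/2$ so small that the $3\xi$-neighborhoods of $O'_j$ and $U$ lie in $O_j$ and $O_1\cap O_2$, respectively, and any points $z_1\in O_1'$, $z_2\in O_2'$ at distance $<3\xi$ both lie in $F$.

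Let $s_j$ be $\eta'$-sections over $O_j$, where $\eta'<\xi$. By (a) and (b), $s_2^{-1}s_1$ is an open embedding of $U$ into $O_2$ which is $2\eta'$-close to the inclusion. For small $\eta'$, Theorem~\ref{sieb} gives a homeomorphism $\gamma$ of $O_2$, $\xi$-close to the identity, with $s_2\gamma=s_1$ on $F$. Put $s=s_1$ on $O_1'$ and $s=s_2\gamma$ on $O_2'$. This map is continuous and open, and satisfies (a) with $2\xi$.

If $s_1(z_1)=s_2\gamma(z_2)$ with $z_j\in O_j'$, then $d(z_1,z_2)<3\xi$. Hence $z_2\in F$, so $s_1(z_1)=s_1(z_2)$ and $z_1=z_2$. Thus $s$ is injective.

Finally, let $(y,w)\in R$ and $B(w,2\xi)\subseteq O_1'\cup O_2'$, say $w\in O_j'$. Then $y=s_1(z)$ (if $j=1$) or $y=s_2\gamma(z)$ (if $j=2$) for some $z\in B(w,2\xi)$. Either $z\in O_j'$, or $z$ lies in the other set and therefore in $F$. In both cases $y=s(z)$. So $s$ is a $2\xi$-section.
\end{proof}

In particular, if a locally triangulable space is $N$-stable at all points of a compact set $\bar O\subseteq\Int D$, then $(D,O)$ is $N$-good.

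Now we fix our local models. Let $L$ be a compact polyhedron embedded in the unit sphere of a Euclidean space. Let $cL=\{0\}\cup\{rl:r>0,\ l\in L\}$ and
$$C=\IR^k\times cL,\qquad \Sigma=\IR^k\times\{0\}.$$
We give $\IR^k$ the maximum norm and identify it with $\Sigma$. For $z=(x,rl)$ put $r(z)=r$ and $|z|=\max(|x|,r)$. Let $C_a=\{|z|\le a\}$, $C_a^\circ=\{|z|<a\}$ and $\Sigma_a=\Sigma\cap C_a$. If $L=\emptyset$, then $C=\IR^k$. We note that
\begin{itemize}
\item[(C3)] if an open embedding $\psi$ of a neighborhood of $C_a$ into $C$ moves the points of $C_a$ by at most $\e$, and $\e\le b<a-\e$, then $\psi(C_a)\supseteq C_b$.
\end{itemize}
Indeed, $\psi(C_a)\cap C_b=\psi(C_a^\circ)\cap C_b$ is a non-empty clopen subset of the connected set $C_b$.

Put $\eta_0=1/100$. A relation $T\subseteq C\times C$ is {\em almost diagonal} if $d(y,z)\le\eta_0$ for all $(y,z)\in T$. We call $C$ {\em $N$-rigid} if for every almost diagonal relation $T$ of rank $\ge N$ on $(C_9,C_9)$ and every $\alpha>0$ there is an open embedding $\psi:C_2^\circ\to C$ such that each point $(\psi(z),z)$ is within $\alpha$ of $T$.

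\begin{lemma}\label{iterate}
If $C$ is $N$-rigid, then it is $(N+3)$-stable at the origin.
\end{lemma}

\begin{proof}
Using dilations, we only have to show that $(C_9,C_{1/2}^\circ)$ is $(N+3)$-good. Let $R\subseteq Y\times C$ have rank $\ge N+3$ on $(K,C_9)$, where $R^{-1}(C_9)\subseteq\Int K$, and let $v(R)<\delta\le\eta_0$. We shall find a $3\delta$-section over $C_{1/2}^\circ$. Ranks of subrelations of $R$ are taken on $(K,C_9)$.

\begin{claim}\label{compose}
If $R',R''\subseteq R$ have rank $\ge j$, then the relation
$$T=\{(w,z):(y,w)\in R'\text{ and }(y,z)\in R''\text{ for some }y\}$$
is almost diagonal and has rank $\ge j$ on $(C_9,C_9)$.
\end{claim}

\begin{proof}
It is almost diagonal since $v(R)<\eta_0$. The case $j=0$ follows from $R^{-1}(C_9)\subseteq K$. For the inductive step, first pass to a subrelation of $R''$ with $v<\e$. Then pass to a subrelation of $R'$ whose horizontal mesh is less than the number $\alpha$ given by (C2). The resulting subrelation of $T$ has $v\le\e$. The horizontal case is symmetric.
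\end{proof}

Put $A=R^{-1}(C_1)$. We construct relations $R_j\subseteq R$ of rank $\ge N+2$, open embeddings $\Psi_j:U_j\to C$ of open sets $U_j\supseteq R_j(A)$, and decreasing compact sets $G_j\subseteq A\times C$. We require that both meshes of $G_{j+1}$ be less than $2^{-j}$, and that the interior of $G_j$ in $A\times C$ contain
$$\Gamma_j=\{(y,\Psi_j(z)):y\in A,\ (y,z)\in R_j\}.$$
Start with $R_0=R$, $\Psi_0=\id$ and $G_0=\{(y,w)\in A\times C:d(w,R(y))\le2\delta\}$. This is a neighborhood of $\Gamma_0$ by (C1).

Given stage $j$, choose $R'\subseteq R_j$ of rank $\ge N$ such that the corresponding subset $\Gamma'$ of $\Gamma_j$ has both meshes $<2^{-j}$. By (C2), $\Gamma'$ has a compact neighborhood $G_{j+1}\subseteq G_j$ with both meshes $<2^{-j}$. By compactness there is $\alpha>0$ with the following property: if $y\in A$ and $(y,w)$ is within $\alpha$ of $R'$, then $w\in U_j$ and $(y,\Psi_j(w))\in\Int G_{j+1}$.

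Choose $R_{j+1}\subseteq R$ of rank $\ge N+2$ with $h(R_{j+1})<\alpha$. Note that $R_{j+1}$ is taken inside $R$, not inside $R_j$, so no rank is lost in the recursion. By (C2), pick $\alpha'<\alpha$ such that sets of diameter $\le\alpha'$ have $R_{j+1}$-preimages of diameter $<\alpha$. Form $T$ from $R'$ and $R_{j+1}$ as in Claim~\ref{compose}. Rigidity gives an open embedding $\psi:C_2^\circ\to C$ with all $(\psi(z),z)$ within $\alpha'$ of $T$.

Let $y\in A$ and $(y,z)\in R_{j+1}$. There are $(y',w')\in R'$ and $(y',z')\in R_{j+1}$ with $w'$ and $z'$ within $\alpha'$ of $\psi(z)$ and $z$. Then $d(y,y')<\alpha$, so $(y,\psi(z))$ is within $\alpha$ of $R'$. Hence we can put $U_{j+1}=\psi^{-1}(U_j)$ and $\Psi_{j+1}=\Psi_j\psi$.

The set $\bigcap_jG_j$ is the graph of an embedding $F:A\to C$ with $R(y)\subseteq B(F(y),3\delta)$ for $y\in A$. Every $z\in C_{3/4}$ belongs to $R_j(A)$, and $\Psi_j$ moves it by at most $3\delta$ because $\Gamma_j\subseteq G_0$. By (C3), $C_{1/2}\subseteq G_j(A)$ for all $j$, and hence $C_{1/2}\subseteq F(A)$.

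Let $s$ be the restriction of $F^{-1}$ to $C_{1/2}^\circ$. Its image is open in $A$ and lies in the set $\{y\in\Int K:R(y)\subseteq C_1^\circ\}\subseteq A$, which is open in $Y$. So $s$ is an open embedding. Conditions (a) and (b) follow from $R(y)\subseteq B(F(y),3\delta)$.
\end{proof}

\section{Proof of Theorem~\ref{rank}}

We begin with Euclidean spaces. A map $p:S^k\to S^k$ is a {\em $\beta$-equivalence} if there are a map $q$ and homotopies $pq\simeq\id$, $qp\simeq\id$ such that the tracks of the first homotopy, and the $p$-images of the tracks of the second, have diameter $<\beta$. We need the $\alpha$-approximation theorem for spheres. It is due to Chapman and Ferry \cite{CF} for $k\ge5$, to Ferry and Weinberger \cite{FW} for $k=4$, and to Jakobsche \cite{J2,J3} for $k=2,3$ (for $k=3$ together with the Poincar\'e conjecture \cite{MT}). For $k=1$ it is elementary.

\begin{theorem}[$\alpha$-approximation]\label{alpha}
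For every $k\ge1$ and $\alpha>0$ there is $\beta>0$ such that each $\beta$-equivalence $S^k\to S^k$ is $\alpha$-close to a homeomorphism.
\end{theorem}

\begin{lemma}\label{euclid}
Let $C=\IR^k$ and let $T$ be an almost diagonal relation of rank $\ge3$ on $(C_8,C_8)$. For every $\alpha>0$ there is an open embedding $\psi:C_3^\circ\to C$ with all points $(\psi(z),z)$ within $\alpha$ of $T$. In particular, $\IR^k$ is $3$-rigid.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. By symmetry it suffices to make the points $(y,\psi(y))$ close to $T$.

Every $Q\subseteq T$ of rank $\ge0$ with $v(Q)<\delta$ has a {\em selection}. By this we mean a map $p:\IR^k\to\IR^k$ which is $2\eta_0$-close to the identity, equals it outside $C_8$, and satisfies $Q(y)\subseteq B(p(y),\delta)$ for $y\in C_7$. To get one, cover $C_8$ by small relatively open sets $U$ and average points $z_U\in Q(U)$ with a partition of unity. Then use (C2), and interpolate linearly with the identity on $C_8\setminus C_7$.

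Regard $S^k$ as $\IR^k\cup\{\infty\}$. By Theorem~\ref{alpha}, choose $\beta$ so that for each $\beta$-equivalence $g$ there is a homeomorphism $\psi$ of $S^k$ with $|\psi(y)-g(y)|<\alpha/2$ whenever $g(y)\in C_4$. Let $\kappa$ be a homeomorphism of $S^k$ which fixes $C_4$ pointwise and maps $S^k\setminus C_5$ onto a set of spherical diameter $<\beta$. Choose $\delta_1<\alpha/2$ so that subsets of $C_7$ of diameter $\le8\delta_1$ have $\kappa$-images of spherical diameter $<\beta$.

Choose successively $T\supseteq T_1\supseteq T_2\supseteq T_3$, of ranks $\ge2,1,0$, with $v(T_1)<\delta_1$, $h(T_2)<\delta_2$, $v(T_3)<\delta_3$, and selections $p,q,u$ of $T_1,T_2^{-1},T_3$. Here $\delta_2$ is so small that $p$ sends $2\delta_2$-close points to $\delta_1$-close points. The number $\delta_3\le\delta_1$ is so small that $q$ sends $\delta_3$-close points to $\delta_2$-close points. Comparing $q(z)$ with a point of $T_2^{-1}(z)$, and $u(y)$ with a point of $T_3(y)$, we get
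$$|pq(z)-z|<2\delta_1,\qquad |qu(y)-y|<2\delta_2,\qquad |p(y)-u(y)|<2\delta_1$$
for $z\in C_{6.5}$ and $y\in C_6$.

Join $pq$ to the identity linearly. Join $qp$ to the identity by following first the $q$-image of the segment $[p(y),u(y)]$ and then the segment $[qu(y),y]$. For a point of $C_6$, the track of the first homotopy and the $p$-image of the track of the second lie in $C_7$ and have diameter $\le8\delta_1$. For all other points they lie outside $C_5$. Hence $\kappa p$ is a $\beta$-equivalence with homotopy inverse $q\kappa^{-1}$. The corresponding homeomorphism $\psi$ is $\alpha/2$-close to $\kappa p=p$ on $C_3$, so it has the required property.
\end{proof}

For singular points we need to extend embeddings over which we have no control in the direction of the link. The {\em displacement} of a map from a subset of $\IR^d\times L$ to $\IR^d\times L$ is the supremum of the distances between the $\IR^d$-coordinates of a point and of its image. The following lemma is a form of Edwards' wrapping trick (see \cite{EK,Si}).

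\begin{lemma}\label{wrap}
Let $L$ be a compact polyhedron, $d\ge1$ and $c=10^3\cdot50^{2d}$. Let $B\subseteq\IR^d$ be a compact box and $B^+$ its open $c$-neighborhood. Each open embedding $e:B^+\times L\to\IR^d\times L$ of displacement $\le1$ coincides on $B\times L$ with a homeomorphism of $\IR^d\times L$ of displacement $\le c$.
\end{lemma}

\begin{proof}
Let $I$ be a product of open intervals, possibly unbounded. Write $I^{-t}$ for the set of points whose closed $t$-neighborhoods lie in $I$. Let $e:I\times L\to\IR^d\times L$ be an open embedding of displacement $\le1$.

\begin{claim}\label{onto}
The image of $e$ contains $I^{-3}\times L$.
\end{claim}

\begin{proof}
Let $J_1\subseteq J_3$ be the closed cubes of radii $1$ and $3$ about a point of $I^{-3}$. For each component $L'$ of $L$, the set $e(J_3\times L')$ meets $J_1\times L$ in a non-empty clopen set. These sets are disjoint, and their number equals the number of components of $J_1\times L$. So they cover $J_1\times L$.
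\end{proof}

\begin{claim}\label{side}
Suppose that $I=(a,b)\times I'$, where $b<\infty$ and all sides of $I$ are longer than $200$. Then $((a,\infty)\times I')^{-50}\times L$ has an open embedding into $\IR^d\times L$ of displacement $\le50$ which coincides with $e$ on $I^{-50}\times L$.
\end{claim}

\begin{proof}
Translate so that $b=20$, and denote the first coordinate by $x$. Let $\sigma,\vartheta$ be increasing homeomorphisms of $\IR$ such that
\begin{itemize}
\item $\sigma(x)=x$ outside $(-1,6)$ and $\sigma(x)=x-5$ near $5$;
\item $\vartheta(x)=x-5$ for $x\le2$ and $\vartheta(x)=x$ for $x\ge3$.
\end{itemize}
Let $\theta(x)=x+5$, and let these three maps act on the first coordinate. By Claim~\ref{onto}, we obtain a local homeomorphism $g$ defined on $\IR\times(I')^{-3}\times L$ by putting $g=e\sigma e^{-1}$ where $-3<x<8$, and $g=\id$ where $x\notin[-2,7]$.

The local homeomorphism $j=\theta g\vartheta e$ is defined on $(-1,6)\times(I')^{-4}\times L$. It equals $e$ near $x=0$ and $\theta e\theta^{-1}$ near $x=5$. Put $\hat I=(a,\infty)\times(I')^{-4}$. Define $\hat e$ on $\hat I\times L$ by $\hat e=e$ for $x\le0$, and $\hat e=\theta^ij\theta^{-i}$ for $5i\le x\le5i+5$, $i\ge0$. This is a local homeomorphism of displacement $\le20$.

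Over $\hat I^{-20}\times L$ the map $\hat e$ is proper, so the number of preimages of a point is locally constant there. All preimages of a point with $x=-25$ lie in the region where $\hat e=e$, and by Claim~\ref{onto} there is exactly one. Such points occur in every component of $\hat I^{-20}\times L$. Hence $\hat e$ is injective on $\hat I^{-40}\times L$, which suffices.
\end{proof}

Apply Claim~\ref{side} to the $2d$ faces of $B^+$ in turn, multiplying the unit of length by $50$ after each step. Each face loses at most $2\cdot50^{2d}$ in total. So the sides remain long enough and the map is never changed on $B\times L$. We end with an open embedding of $\IR^d\times L$ of displacement $\le50^{2d}$. It is onto by Claim~\ref{onto}.
\end{proof}

The last step of the next proof squeezes a bounded homeomorphism by rescaling, as is customary in controlled topology (cf.\ \cite{HTW}).

\begin{lemma}\label{cone}
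Let $C=\IR^k\times cL$ with $L\ne\emptyset$, and let $c$ be the constant of Lemma~\ref{wrap} for $d=k+1$. Suppose that $C$ is $N_0$-stable at every point of $C\setminus\Sigma$, and that no point of $\Sigma$ has a neighborhood homeomorphic to an open subset of $C\setminus\Sigma$. Then $C$ is $(N_0+72c+2)$-rigid.
\end{lemma}

\begin{proof}
Put $b=3c$ and $m=12b$. Let $T$ be almost diagonal of rank $\ge N_0+2m+2$. Unless stated otherwise, ranks are taken on $(C_9,C_9)$. Fix $\alpha>0$ and put $\delta=\min(\alpha,\eta_0)/(4b)$.

\begin{claim}\label{axis}
If $T'\subseteq T$ has rank $\ge N_0+1$, then $T'(y)$ and $(T')^{-1}(y)$ meet $\Sigma$ for every $y\in\Sigma_8$.
\end{claim}

\begin{proof}
Suppose that the compact set $T'(y)$ misses $\Sigma$. Choose an open set $O$, a compact set $D\subseteq C_{8.5}\setminus\Sigma$ and $\eta>0$ such that $O$ contains the $\eta$-neighborhood of $T'(y)$ and $\bar O\subseteq\Int D$. By Lemma~\ref{glue} the pair $(D,O)$ is $N_0$-good. So a subrelation of $T'$ of rank $\ge N_0$ with small vertical mesh has an $\eta$-section $s$ over $O$. By (b), $y\in s(O)$, contrary to the hypothesis on $\Sigma$. The other assertion is symmetric.
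\end{proof}

It follows by induction on $j$ that if $T'\subseteq T$ has rank $\ge N_0+1+j$, then $T'\cap(\Sigma\times\Sigma)$ has rank $\ge j$ on $(\Sigma_8,\Sigma_8)$.

\smallskip
{\em Step 1: straightening along $\Sigma$.} Choose $T_1\subseteq T$ of rank $\ge N_0+2m+1$ with $v(T_1)<\delta$. Apply Lemma~\ref{euclid} to $T_1\cap(\Sigma\times\Sigma)$ with a small tolerance, and use (C2). We obtain an open embedding $\phi:\{|x|<3\}\to\Sigma$ such that $(\phi(x),x)$ is within $\delta$ of $T_1$ and $T_1(\phi(x))\subseteq B(x,2\delta)$. By (C3), $\phi(\Sigma_{2.9})\supseteq\Sigma_{2.8}$. Put $\Phi=\phi\times\id_{cL}$. By compactness there is $t_0\in(0,\delta)$ such that
\begin{equation}\label{xcontrol}
|x'-x|<2\delta\quad\text{if }|x'|\le2.9,\ r'\le t_0\text{ and }\big(\Phi(x',r'l'),(x,rl)\big)\in T_1.
\end{equation}

\smallskip
{\em Step 2: interlacing the radii.} We find $t_0>t_1>\dots>t_m>0$ and $T_2\subseteq T_1$ of rank $\ge N_0+1$ such that for all $j<m$ and all $(y,w)\in T_2\cap(C_8\times C_8)$
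$$r(y)\le t_{j+1}\Rightarrow r(w)<t_j,\qquad r(w)\le t_{j+1}\Rightarrow r(y)<t_j.$$
Given $t_j$, spend two units of rank to make both meshes less than $t_j$. By Claim~\ref{axis}, the two implications hold with $0$ in place of $t_{j+1}$. By compactness they hold for some $t_{j+1}>0$, and they persist in subrelations.

Let $\tau:(0,\infty)\to\IR$ be a decreasing homeomorphism with $\tau(t_j)=j$. Write $\tau(z)=\tau(r(z))$, and put $\tau=\infty$ on $\Sigma$. The coordinates $(x,\tau,l)$ identify $C\setminus\Sigma$ with $\IR^{k+1}\times L$. For $(y,w)$ as above, the implications give
\begin{equation}\label{tcontrol}
\begin{aligned}
\tau(y)&<\max(\tau(w),0)+2&&\text{if }\tau(w)\le m-1,\\
\tau(y)&>\tau(w)-2&&\text{if }1\le\tau(w)\le m.
\end{aligned}
\end{equation}

\smallskip
{\em Step 3: an embedding away from $\Sigma$.} Let $D=\{z\in C_4:\tau(z)\le m\}$ and $O=\{z\in C_3^\circ:\tau(z)<m-2\}$. Choose $\eta<\delta$ so that $\tau$ changes by less than $1$ when a point of $O$ is moved by at most $\eta$. The pair $(D,O)$ is $N_0$-good, so some subrelation of $T_2$ has an $\eta$-section $e:O\to C$. For each $z\in O$ there is $w\in B(z,\eta)$ with $(e(z),w)\in T_2$. Thus \eqref{tcontrol} yields
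\begin{equation}\label{upper}
\tau(e(z))<\max(\tau(z),0)+3,
\end{equation}
and $\tau(e(z))>\tau(z)-3$ if $\tau(z)\ge2$.

Consequently $\Phi^{-1}e$ is defined on $\{|x|<2.7,\ 3<\tau<m-2\}\times L$. There it changes $\tau$ by less than $3$ and, by \eqref{xcontrol}, changes $x$ by less than $3\delta$. Apply Lemma~\ref{wrap}, measuring $x$ in units of $3\delta$ and $\tau$ in units of $3$. We get a homeomorphism $E$ of $C\setminus\Sigma$ which changes $x$ by at most $b\delta$ and $\tau$ by at most $b$, and which equals $\Phi^{-1}e$ on $\{|x|\le2,\ 2b\le\tau\le10b\}\times L$.

\smallskip
{\em Step 4: extending over $\Sigma$.} Put
$$\lambda(\tau)=\frac1{1+\delta\max(\tau-m,0)},\qquad \rho(x,\tau,l)=(\lambda(\tau)x,\tau,l),\qquad E'=\rho E\rho^{-1}.$$
Then $E'=E$ where $\tau\le10b$. If $E'(x,\tau,l)=(x',\tau',l')$, then $|\tau'-\tau|\le b$ and
$$|x'-x|\le\Big|\frac{\lambda(\tau')}{\lambda(\tau)}-1\Big|\,|x|+\lambda(\tau')b\delta\le\lambda(\tau')\,b\delta\,(|x|+1).$$
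The same estimates hold for the inverse of $E'$. Since $\lambda(\tau)\to0$ as $\tau\to\infty$, the identity on $\Sigma$ extends $E'$ to a homeomorphism of $C$.

Define $\psi:C_2^\circ\to C$ by $\psi=e$ where $\tau<7b$, and $\psi=\Phi E'$ where $\tau>5b$. The two formulas agree on the overlap, so $\psi$ is continuous and open. Suppose that $e(z)=\Phi E'(z')$ with $\tau(z)<7b$ and $\tau(z')>5b$. By \eqref{upper}, $\tau(e(z))<8b$, and so $\tau(z')<9b$. Then $\Phi E'(z')=e(z')$ and $z=z'$. Thus $\psi$ is an open embedding.

If $\tau(z)<7b$, then $(\psi(z),z)$ is within $\eta$ of $T$. If $\tau(z)>5b$, write $z=(x,rl)$ and $\psi(z)=\Phi(x',r'l')$. Then $r,r'<t_0<\delta$ and $|x'-x|\le3b\delta$. So $(\psi(z),z)$ is within $3b\delta$ of $(\phi(x'),x')$, and hence within $(3b+1)\delta<\alpha$ of $T$.
\end{proof}

\begin{proposition}\label{stable}
For every $n$ there is a number $N(n)$ such that each locally triangulable space of dimension $\le n$ is $N(n)$-stable at every point.
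\end{proposition}

\begin{proof}
Each point has a neighborhood which is an open cone with vertex at that point. So it suffices to treat the origins of the spaces $C=\IR^k\times cL$ of dimension $\le n$. We use induction on $\dim L$. If $L=\emptyset$, then $C$ is $6$-stable at the origin by Lemmas~\ref{euclid} and~\ref{iterate}.

Let $L\ne\emptyset$. Every point of $C\setminus\Sigma\cong\IR^{k+1}\times L$ is the origin of a neighborhood of the form $\IR^{k+1}\times cL'$ with $\dim L'<\dim L$. So $C$ is $N_0$-stable at all these points, where $N_0$ is the bound from the previous step. If some point of $\Sigma$ has a neighborhood homeomorphic to an open subset of $C\setminus\Sigma$, then $C$ is $N_0$-stable at that point, and by translation at the origin. Otherwise Lemmas~\ref{cone} and~\ref{iterate} show that $C$ is $(N_0+72c+5)$-stable at the origin. Both $c$ and the number of steps are bounded in terms of $n$.
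\end{proof}

Now we can prove Theorem~\ref{rank}, with $N=N(n)+1$. The graph of a homeomorphism $X\to P$ has every rank on $(X,P)$, and hence so does $X\times P$. Conversely, suppose that $X\times P$ has rank $\ge N$. By Proposition~\ref{stable} and Lemma~\ref{glue}, the pair $(P,P)$ is $N(n)$-good. So a subrelation of rank $\ge N(n)$ with small vertical mesh has a $1$-section $s:P\to X$. By (b) the embedding $s$ is onto.

\section{Proof of Theorem~\ref{ultra}}

Identify $\sum_\D X_i$ with an ultracopower of $P$ by an ultrafilter $\E$ on a set $J$, and call this space $Z$. The words ``for most $i$'' and ``for most $\iota$'' refer to $\D$ and $\E$. Fix metrics on $P$ and on all $X_i$.

Given closed sets $F_i\subseteq X_i$, let $F_\D$ be the trace on $Z$ of the closure of $\bigsqcup F_i$. Closed sets $F_\iota\subseteq P$ define $F_\E$ in the same way. We recall some standard facts \cite{B87,B03}, each valid for both ultrafilters.
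\begin{itemize}
\item[(U1)] The operation $F\mapsto F_\D$ preserves finite unions and intersections. We have $F_\D\subseteq G_\D$ if and only if $F_i\subseteq G_i$ for most $i$.
\item[(U2)] If $F_i\subseteq\Int G_i$ for all $i$, then $F_\D\subseteq\Int G_\D$. Between a closed subset of $Z$ and any of its neighborhoods one can insert such a pair $F_\D\subseteq G_\D$.
\item[(U3)] The clopen subsets of $F_\D$ are exactly the sets $H_\D$ with $H_i$ clopen in $F_i$.
\item[(U4)] $\dim Z\le d$ if and only if $\dim X_i\le d$ for most $i$.
\end{itemize}
In particular, $\dim X_i\le d:=\dim P$ for most $i$.

Let $\omega:Z\to P$ be the canonical projection of the ultracopower. The compactum $P$ is an ANR, so $\omega$ extends over a neighborhood of $Z$ in $\beta(\bigsqcup X_i)$. This neighborhood contains most $X_i$. Hence for most $i$ we obtain maps $f_i:X_i\to P$ such that
\begin{equation}\label{fi}
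(f_i^{-1}(F))_\D\subseteq\omega^{-1}(F)\quad\text{for every closed }F\subseteq P.
\end{equation}

Fix a point of $P$. It is the origin of an open neighborhood which we identify with
$$\Pi=\{t\in[0,\infty)^n:\supp t\in\Delta\},$$
where $\Delta$ is a simplicial complex with vertex set $\{1,\dots,n\}$, containing the empty simplex. We use the maximum norm on $\Pi$. Put $\Pi_a=\{t\in\Pi:|t|\le a\}$ and $K_i=f_i^{-1}(\Pi_2)$. Our task is to produce relations of high rank on $(K_i,\Pi_1)$.

For an integer $m\ge1$ let $V_m=\Pi_3\cap\frac1m\IZ^n$. For $v\in V_m$ let $A_v\subseteq A_v'\subseteq A_v''$ be the closed balls in $\Pi$ about $v$ of radii $0.5/m$, $0.6/m$ and $0.7/m$. They are star-shaped about $v$, hence connected, and the sets $A_v$ cover $\Pi_3$. For each of the three radii, the balls about $v$ and $w$ meet if and only if $|v-w|\le1/m$ and $\supp v\cup\supp w\in\Delta$. In this case we call $v,w$ {\em adjacent}.

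The {\em color} of $v$ is $mv\bmod3\in(\IZ/3)^n$. As in \cite{BKT}, distinct vertices at distance $\le2$ in the adjacency graph have different colors, and the number of colors does not depend on $m$.

Consider any finite graph $W$ colored by $(\IZ/3)^n$. Write $w\le_kw'$ if some path leads from $w$ to $w'$ so that at each step the $k$-th coordinate of the color changes by $0$ or $+1$. We call $W$ a {\em grid} if
\begin{itemize}
\item each $\le_k$ is a total preorder, with classes numbered $0,\dots,m_k$ in increasing order, and $m_k\ge3$;
\item the map sending $w$ to the tuple of numbers of its classes (its {\em index}) is a bijection onto $\{a\in\prod_k\{0,\dots,m_k\}:\supp a\in\Delta\}$;
\item the indices of adjacent elements differ by at most $1$ in each coordinate, and elements whose indices differ only by $1$ in one coordinate are adjacent.
\end{itemize}
Reachability is definable in monadic second-order logic, and the three conditions are first-order in terms of adjacency and the relations $\le_k$. So being a grid is expressed by one monadic second-order sentence.

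Each $V_m$ is a grid, in which $v$ has index $mv$. Indeed, the $k$-th coordinate does not decrease along the paths defining $\le_k$. Conversely, if $v_k\le v_k'$, we can go from $v$ to the $k$-th axis, move up along it, and then go out to $v'$.

\begin{lemma}\label{match}
Let $V_\iota=V_{m_\iota}$, $\iota\in J$, where the $m_\iota$ are arbitrary. There are finite colored families $(Q_w)_{w\in W_i}$ of non-empty continua in $X_i$, in which distinct members of one color are disjoint, and an isomorphism of Boolean algebras
$$\theta:\prod\nolimits_\E\mathcal P(V_\iota)\to\prod\nolimits_\D\mathcal P(W_i)$$
which preserves the color classes and satisfies $A'(S)\subseteq Q(\theta S)\subseteq A''(S)$ for all $S$. Here $A'(S)=(\bigcup_{v\in S_\iota}A_v')_\E$, and similarly for $A$, $A''$, $Q$.
\end{lemma}

\begin{proof}
We treat each of the finitely many colors separately. Let $A\subseteq A'\subseteq A''$ be the subsets of $Z$ determined by one color class. By (U2) there are closed sets $F_i,G_i\subseteq X_i$ with
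$$A\subseteq F_\D\subseteq A'\subseteq G_\D\subseteq A''.$$
Since $X_i$ is locally connected, (U2) allows us to take $G_i$ with finitely many components. The continua of the given color in $X_i$ will be the components of $G_i$ that meet $F_i$. Let $Q\subseteq Z$ be the set determined by their unions. It is clopen in $G_\D$ and contains $F_\D$.

By (U3), the clopen subsets of $A'$ and $A''$ are the sets $A'(S)$ and $A''(S)$, with $S$ inside the color class. Every non-empty clopen subset of $A'$ therefore meets $A\subseteq Q$. Applying this to $A'\setminus Q$, we get $A'\subseteq Q\subseteq A''$. Consider the restriction homomorphisms
$$\operatorname{Clop}(A'')\to\operatorname{Clop}(Q)\to\operatorname{Clop}(A').$$
Their composition is bijective. The second one is injective, because by (U3) every non-empty clopen subset of $Q$ meets $F_\D\subseteq A'$. So both are isomorphisms. By (U3), $\operatorname{Clop}(Q)$ is the ultraproduct of the power sets of the chosen families of components. Thus $\theta$ is defined by $Q(\theta S)=Q\cap A''(S)$.
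\end{proof}

We call such a family $(W_i)$ a {\em match} of $(V_\iota)$. Elements of $W_i$ are {\em adjacent} if their continua meet.

On atoms, $\theta$ is a bijection $\prod_\E V_\iota\to\prod_\D W_i$. It preserves adjacency in both directions, since the balls $A_v'$ and $A_v''$ have the same intersection pattern. So $\theta$ is an isomorphism between the ultraproducts of the two-sorted structures $(V_\iota,\mathcal P(V_\iota))$ and $(W_i,\mathcal P(W_i))$. By {\L}o\'s's theorem, a monadic second-order sentence true in all $V_\iota$ is true in most $W_i$. In particular, most $W_i$ are grids. Also, by \eqref{fi},
$$(K_i)_\D\subseteq\omega^{-1}(\Pi_2)\subseteq(\Pi_3)_\E,$$
so the continua $Q_w$, $w\in W_i$, cover $K_i$ for most $i$.

A grid $W'$ of continua {\em refines} a grid $W$ if there is a surjection $\pi:W'\to W$, monotone for every $\le_k$, such that $Q_w\subseteq Q_{\pi(w)}$ for all $w\in W'$.

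\begin{lemma}\label{refine}
Let $(W_i)$ be a match and let $\e_i>0$. There is a match $(W_i')$ such that, for most $i$, the grid $W_i'$ refines $W_i$ and all its continua have diameter $<\e_i$.
\end{lemma}

\begin{proof}
By Ostrand's theorem \cite{Os}, a compact metric space of dimension $\le d$ is covered by $d+1$ open sets, each a disjoint union of open sets of arbitrarily small diameter. So most $X_i$ have open covers $U_i^0,\dots,U_i^d$ such that every continuum lying in one member has diameter $<\e_i$.

The sets $(X_i\setminus U_i^j)_\D$, $j\le d$, have empty intersection. By (U2) they lie in sets $F^j_\E$ with empty intersection. For most $\iota$ the sets $P\setminus F^j_\iota$ cover $P$. Choose odd $\ell_\iota\ge3$ so large that each ball $A_v''$ of $V_\iota'=V_{\ell_\iota m_\iota}$ misses some $F_\iota^j$. Let $(W_i')$ and $\theta'$ be a match of $(V_\iota')$.

For every atom $v$, the set $Q(\theta'v)\subseteq A''(v)$ misses some $(X_i\setminus U_i^j)_\D$. Hence for most $i$ every continuum of $W_i'$ lies in some $U_i^j$, since otherwise the exceptions would form an atom. So these continua have diameter $<\e_i$.

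Let $\pi:V_\iota'\to V_\iota$ send a point to the nearest point of $V_\iota$. This surjection is monotone for every $\le_k$, and $A_v''\subseteq A'_{\pi(v)}$ because $\frac{\ell-1}{2\ell}+\frac{0.7}{\ell}\le0.6$ for $\ell\ge3$. Label each $v\in V_\iota'$ with the color of $\pi(v)$, and carry this finite partition to $W_i'$ by $\theta'$. For every atom $v$,
$$Q(\theta'v)\subseteq A''(v)\subseteq A'(\pi v)\subseteq Q(\theta\pi v).$$
So for most $i$ each continuum of $W_i'$ lies in a continuum of $W_i$ whose color is its label, and the latter is unique. This defines maps $\pi_i:W_i'\to W_i$ which correspond to $\pi$ under $\theta$ and $\theta'$. By {\L}o\'s's theorem, most $\pi_i$ are monotone surjections.
\end{proof}

A {\em scale} on a grid $W$ of continua is a choice of numbers $0=t_k(0)<\dots<t_k(m_k)=3$ for every $k\le n$. We put $t_k(j)=0$ for $j<0$ and $t_k(j)=3$ for $j>m_k$. For $w\in W$ of index $a$ let
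$$B_w=\Pi\cap\prod_k[t_k(a_k-2),t_k(a_k+2)],\qquad R=\bigcup_{w\in W}Q_w\times B_w.$$
We call $R$ the {\em relation of the scale}. Rounding the coordinates of a point down does not enlarge its support, so the boxes $B_w$ cover $\Pi_3$. If $\mu$ is the largest gap of the scale, then
\begin{equation}\label{mesh}
v(R)\le5\mu,\qquad h(R)\le(4n+1)\max_w\diam Q_w.
\end{equation}
The first inequality holds because intersecting continua have indices differing by at most $1$ in each coordinate. For the second, note that intersecting boxes have indices differing by at most $4$ in each coordinate. The corresponding continua are linked, through the coordinatewise minimum of the indices, by a chain of at most $4n+1$ continua.

\begin{claim}\label{scale}
For every scale on $W$, with relation $R$, and every $\e>0$ there is $\e'>0$ with the following property. Each grid $W'$ which refines $W$ and consists of continua of diameter $<\e'$ has a scale whose relation $R'$ lies in $R$ and has both meshes $<\e$.
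\end{claim}

\begin{proof}
The map $\pi$ acts on indices coordinatewise, by monotone surjections $\pi_k$. Let $0<j<m_k$. The continua of $W'$ whose indices lie on the $k$-th axis over $j$ form a chain. This chain meets the two continua of $W$ whose indices lie on that axis at $j-1$ and $j+1$, and these two are disjoint. So for any prescribed $\ell$ we have $|\pi_k^{-1}(j)|\ge\ell$ once $\e'$ is small.

Place the elements of $\pi_k^{-1}(0)$ very close to $0$ and those of $\pi_k^{-1}(m_k)$ very close to $3$. Spread the elements of $\pi_k^{-1}(1)$ evenly over the rest of $[0,t_k(2))$. For $2\le j<m_k$, spread those of $\pi_k^{-1}(j)$ evenly over the rest of $[t_k(j),t_k(j+1))$. The new gaps are at most $6/\ell$, and $\pi_k^{-1}(j)$ is placed in $[t_k(j-1),t_k(j+1)]$. For large $\ell$ this gives $B_w\subseteq B_{\pi(w)}$ for all $w\in W'$, whence $R'\subseteq R$. It remains to apply \eqref{mesh}.
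\end{proof}

\begin{claim}\label{allranks}
For every $j$ and every match $(W_i)$, for most $i$ the relations of all scales on $W_i$ have rank $\ge j$ on $(K_i,\Pi_1)$.
\end{claim}

\begin{proof}
The case $j=0$ has been checked above. Suppose that the claim holds for $j$ and fails for $j+1$. Then for most $i$ there are a scale on $W_i$ and $\e_i>0$ such that the relation of this scale contains no relation of rank $\ge j$ with both meshes $<\e_i$. Take $\e_i'$ from Claim~\ref{scale}, and apply Lemma~\ref{refine} to these numbers. The inductive hypothesis for the new match gives such a subrelation for most $i$, a contradiction.
\end{proof}

We can now finish the proof. By Proposition~\ref{stable}, there is an open neighborhood $O$ of the origin such that $(\Pi_1,O)$ is $N(d)$-good. Fix $\eta>0$ and take all $m_\iota$ equal to one large number $m$. Then $\theta$ identifies most $W_i$ with $V_m$. Since $\omega(Q(\theta v))\subseteq A_v''$, it follows from \eqref{fi} that for most $i$ each $f_i(Q_v)$ lies in the ball of radius $1/m$ about $v$ in $\Pi$.

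Let $R_i$ be the relation of the scale $t_k(j)=j/m$. Then $v(R_i)\le5/m$, and $|f_i(x)-z|\le3/m$ for all $(x,z)\in R_i$. So $R_i^{-1}(\Pi_1)\subseteq\Int K_i$. By Claim~\ref{allranks}, most $R_i$ have rank $\ge N(d)$ over $\Pi_1$.

Return to the metric of $P$. If $m$ is large enough, then most $R_i$ have an $\eta$-section over $O$, and $R_i(x)\subseteq B(f_i(x),\eta)$ for all $x$. Since $R_i(x)\ne\emptyset$ whenever $f_i(x)\in O$, this section is a $2\eta$-section of the graph of $f_i$.

Cover $P$ by finitely many such sets $O$, which do not depend on $\eta$. Taking $\eta$ small and applying Lemma~\ref{glue}, we find that for most $i$ the graph of $f_i$ has a $1$-section $s:P\to X_i$. By (b) the embedding $s$ is onto, so it is a homeomorphism.

\section{Proof of Theorem~\ref{main}}

The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) is a special case of Theorem~\ref{ultra}. The equivalence (2)$\Leftrightarrow$(3) was recalled in Section~1.

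Let $\mathsf T$ be the set of sentences true in all lattice bases of $P$. It is closed under conjunction, and every $\varphi_P\in\mathsf T$ satisfies (1)$\Rightarrow$(5)$\Rightarrow$(4). Suppose that (4)$\Rightarrow$(1) fails for all of them. Then for each $\varphi\in\mathsf T$ there is a locally connected metrizable compactum $X_\varphi$, not homeomorphic to $P$, with a lattice base satisfying $\varphi$.

A suitable ultraproduct of these bases is a model of $\mathsf T$. It is therefore elementarily equivalent to an ultraproduct of lattice bases of $P$. By the Keisler--Shelah theorem, the two lattices have isomorphic ultrapowers, and these are again ultraproducts of bases of the same spaces (see \cite{ChK} for these facts). The Wallman space of an ultraproduct of lattice bases is the ultracoproduct of the underlying compacta \cite{B87,B03}. So an ultracoproduct of the spaces $X_\varphi$ is homeomorphic to an ultracopower of $P$. This contradicts Theorem~\ref{ultra}.

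\section{Open Problems}

Both halves of our argument depend on finite dimensionality.

\begin{problem}
Is every Peano continuum co-elementarily equivalent to the Hilbert cube homeomorphic to it?
\end{problem}

The grids require polyhedral charts, which are not available for a cone over a non-triangulable manifold.

\begin{problem}
Does Theorem~\ref{main} hold for all compact spaces with multiple conic singularities, in particular for compact finite-dimensional Alexandrov spaces?
\end{problem}

Our bound in Theorem~\ref{rank} is exponential in the dimension.

\begin{problem}
Can the number $N$ in Theorem~\ref{rank} be chosen independently of $n$?
\end{problem}

\end{document}
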